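\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,times,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\del}{\setminus}

\title[Spanned lines and excluded minors]{Short proofs of three
  excluded-minor theorems for $2$-polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin and Long found the excluded minors for the class of
  $2$-polymatroids whose natural matroids are binary. We give a short
  proof of their theorem. No line of such a $2$-polymatroid is spanned
  by the other elements, and a direct rank argument identifies the
  minor-minimal $2$-polymatroids that do have a spanned line. The
  remaining excluded minors are sums of $U_{2,4}$ and a modular
  function. The same proof applies when the natural matroid is required
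  to be series-parallel, regular, or graphic. We also give a short proof
  of Bonin and Long's theorem on natural matroids with no
  $M(K_4)$-minor.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{polymatroid} on a finite set $E$ is a function
$\rho:2^E\to\mathbb{Z}$ such that
\begin{enumerate}
\item $\rho(\emptyset)=0$,
\item $\rho(X)\leq\rho(Y)$ whenever $X\subseteq Y\subseteq E$, and
\item $\rho(X\cup Y)+\rho(X\cap Y)\leq\rho(X)+\rho(Y)$ whenever
  $X,Y\subseteq E$.
\end{enumerate}
Elements of ranks $0$, $1$, and $2$ are \emph{loops}, \emph{points},
and \emph{lines}, and a \emph{$2$-polymatroid} has no other elements.
We identify a matroid with its rank function, so matroids are the
$2$-polymatroids without lines. Discarding the loops of a
$2$-polymatroid and trading each line for two points in general
position on it produces its \emph{natural matroid}.

Tutte \cite{Tutte} showed that $U_{2,4}$ is the only excluded minor for
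binary matroids. Bonin and Long \cite{BL} showed that the
$2$-polymatroids with binary natural matroids have one infinite
sequence of excluded minors and eight others. Their proof develops the
$k$-natural matroid and relates it to $2$-duality and compression. It
then runs through nine possibilities for the numbers of points and
lines in a small excluded minor, and finally determines which excluded
minors compress to those already found. Young \cite{YoungBinary} used
the same strategy for $k$-polymatroids with binary $k$-natural
matroids, where $k\geq3$.

We prove Bonin and Long's theorem (Theorem \ref{thm:binary}) without
those tools and without the enumeration. A binary natural matroid
forces each line to lie outside the span of the other elements. This
weaker condition defines a minor-closed class whose excluded minors can
be found at once (Proposition \ref{prop:key}): they are the infinite
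sequence and three of the eight others. The members of this class are
just matroids with a modular function added, so Tutte's theorem
supplies the last five excluded minors. The argument applies unchanged
to subclasses such as regular and graphic matroids (Corollary
\ref{cor:general}). We also reprove the other two excluded-minor
theorems of \cite{BL}, on series-parallel matroids and on $M(K_4)$
(Theorems \ref{thm:sp} and \ref{thm:K4}).

Splitting off the modular part of a polymatroid is a standard device;
see Cunningham \cite{Cunningham} and the compactification in Jowett,
Mo, and Whittle \cite{JMW}. Young \cite{YoungBound} used such
decompositions to prove that certain classes of $k$-polymatroids have
finitely many excluded minors. Bonin and Long described their excluded
minors for the $M(K_4)$ problem as sums of $M(K_4)$ and a modular
function. What we add is Proposition \ref{prop:key}, the reduction of
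the binary problem to it, and Lemma \ref{lem:flexible}, which replaces
the analysis of decompressions for $M(K_4)$. No result of \cite{BL},
\cite{YoungBinary}, or \cite{YoungBound} is assumed.

Sections \ref{sec:background} and \ref{sec:classes} contain definitions
and routine facts. Section \ref{sec:raising} treats spanned lines, and
Section \ref{sec:binary} deduces the main theorem. Section
\ref{sec:K4} concerns $M(K_4)$.

\section{Background}\label{sec:background}

\subsection{Matroids}
For matroid terminology and the facts in this subsection, see Oxley
\cite{Oxley}. Besides Tutte's theorem, we use the following.
\begin{itemize}
\item[(M1)] In a binary matroid, the symmetric difference of two
  distinct circuits is dependent.
\item[(M2)] If $F$ is simple and cosimple, then whether a matroid has
  an $F$-minor is unaffected by adding loops or coloops, and by series
  or parallel extensions.
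\item[(M3)] If the ground set of $M$ is the disjoint union of $X$, $Y$,
  and $\{x\}$, then $X$ spans $x$ in $M$ or $Y$ spans $x$ in $M^*$.
\end{itemize}
Two elements are \emph{clones} if interchanging them, and fixing all
other elements, is an automorphism. Clones remain clones in the dual
and in any minor that contains both.

\subsection{Polymatroids}
Let $\rho$ be a polymatroid on $E=E(\rho)$ and let $X\subseteq E$. The
\emph{deletion} $\rho_{\del X}=\rho_{|E-X}$ and the \emph{contraction}
$\rho_{/X}$ assign the ranks $\rho(Y)$ and $\rho(X\cup Y)-\rho(X)$,
respectively, to each $Y\subseteq E-X$. Combining these operations
gives the \emph{minors} of $\rho$. An \emph{excluded minor} for a
minor-closed class of $2$-polymatroids is a minor-minimal
$2$-polymatroid outside the class. We list excluded minors up to
isomorphism.

For $X\subseteq E-e$, write
$$\rho(e\mid X)=\rho(X\cup e)-\rho(X).$$
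By submodularity, this number does not increase as $X$ grows. When it
is zero, $X$ \emph{spans} $e$. As in matroids, if $X$ spans $f$ and
$X\cup f$ spans $e$, then $X$ spans $e$. A point \emph{lies on} a line
if the line spans it.

\subsection{The natural matroid}
Take disjoint sets $X_e$, for $e\in E$, with $|X_e|=\rho(e)$, and put
$X_B=\bigcup_{e\in B}X_e$ for $B\subseteq E$. The function
\begin{equation}\label{eq:natural}
  r(Y)=\min\{\rho(B)+|Y-X_B|\,:\,B\subseteq E\}
\end{equation}
is the rank function of a matroid on $X_E$ \cite{Helgason,McDiarmid},
the \emph{natural matroid} $M_\rho$. By this formula, any two elements
of $X_e$ are clones, and a set $I$ is independent exactly when
\begin{equation}\label{eq:independent}
  |I\cap X_B|\leq\rho(B)\quad\text{for all }B\subseteq E.
\end{equation}
Also, $r(X_A)=\rho(A)$ for all $A\subseteq E$, since
$\rho(A)\leq\rho(B)+\sum_{e\in A-B}\rho(e)$, with equality when $B=A$.
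The next lemma is known (see \cite{BL}); we include its proof.

\begin{lemma}\label{lem:minors}
  Let $\rho$ be a $2$-polymatroid and $e\in E$. Then
  $M_\rho\del X_e=M_{\rho_{\del e}}$, and $M_\rho/X_e$ is
  $M_{\rho_{/e}}$, possibly with loops and parallel elements added.
\end{lemma}

\begin{proof}
  Let $Y\subseteq X_{E-e}$. In Equation (\ref{eq:natural}) for $r(Y)$,
  removing $e$ from $B$ never increases a term, which gives the first
  assertion. In the equation for $r(Y\cup X_e)$, adding $e$ to $B$
  never increases a term, so
  $$r(Y\cup X_e)-r(X_e)=\min\{\rho_{/e}(B)+|Y-X_B|\,:\,B\subseteq E-e\}.$$
  Thus we get $M_{\rho_{/e}}$ from $M_\rho/X_e$ by keeping
  $\rho_{/e}(f)$ elements of each $X_f$. In $M_\rho/X_e$, the set $X_f$
  has rank $\rho_{/e}(f)$. If it loses an element, then it is a
  dependent set of at most two clones, so it consists of loops or is a
  parallel pair.
\end{proof}

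\section{The classes under consideration}\label{sec:classes}

For a minor-closed class $\mathcal{C}$ of matroids, let
$\mathcal{C}'_2$ consist of the $2$-polymatroids $\rho$ with
$M_\rho\in\mathcal{C}$. This class is minor closed by Lemma
\ref{lem:minors}. Following \cite{BL}, we denote it by
$\mathcal{P}_{U_{2,4}}$ when $\mathcal{C}$ is the class of binary
matroids, by $\mathcal{P}_{M(K_4)}$ when $\mathcal{C}$ is the class of
matroids with no $M(K_4)$-minor, and by $\mathcal{SP}$ when
$\mathcal{C}$ is the class of \emph{series-parallel matroids}. The last
are the direct sums of cycle matroids of series-parallel networks or,
equivalently, the matroids with neither $U_{2,4}$ nor $M(K_4)$ as a
minor \cite{Brylawski,Oxley}.

Call $\mathcal{C}$ \emph{admissible} if it is nonempty and minor closed
and its excluded minors are simple and cosimple. The three classes of
matroids above are admissible. A nonempty matroid that is simple and
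cosimple has rank and corank at least two, so an admissible class
contains every matroid whose rank or corank is at most one.

\section{Raising and its role in finding excluded minors}
\label{sec:raising}

Let $\sigma$ be a $2$-polymatroid on $E$, and let $A\subseteq E$
contain no line. \emph{Raising} $A$ gives the $2$-polymatroid
$\sigma^A$ defined by
$$\sigma^A(X)=\sigma(X)+|X\cap A|.$$
This adds one to each $\sigma(e\mid X)$ with $e\in A$ and changes none
with $e\notin A$. Call a line $e$ \emph{spanned} if $E-e$ spans $e$.

\begin{lemma}\label{lem:raise}
  Raising has the following properties.
  \begin{enumerate}
  \item If $\tau=(\sigma_{\del X})_{/Y}$, then
    $((\sigma^A)_{\del X})_{/Y}=\tau^{A\cap E(\tau)}$.
  \item The $2$-polymatroids $\sigma$ and $\sigma^A$ have the same
    spanned lines.
  \item Each $2$-polymatroid $\rho$ has the form $\sigma^A$, where all
    lines of $\sigma$ are spanned and $A$ is a set of points of
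    $\sigma$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (1) is immediate from the definitions. For (2), an element of
  $A$ is not a line of $\sigma$ and is not spanned by the other
  elements in $\sigma^A$, while for $e\notin A$, raising changes
  neither $\sigma(e)$ nor $\sigma(e\mid E-e)$. For (3), let $A$ be the
  set of lines of $\rho$ that are not spanned, and put
  $\sigma(X)=\rho(X)-|X\cap A|$. This function is submodular. It is
  nondecreasing because $\rho(e\mid X)\geq\rho(e\mid E-e)\geq1$ for
  $e\in A$. The elements of $A$ are points of $\sigma$, and the lines
  that remain are spanned by (2).
\end{proof}

Let $\mathcal{N}$ be the class of $2$-polymatroids with no spanned
line. By Lemma \ref{lem:raise}, it consists exactly of the raisings
$N^A$ of matroids $N$, and it is minor closed. Within $\mathcal{N}$,
our problem is one about matroids. For $N=M(K_4)$, the description of
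independent sets in the next proof appears in \cite[Section 7]{BL}.

\begin{lemma}\label{lem:matroid}
  Let $\mathcal{C}$ be admissible, let $N$ be a matroid, and let
  $A\subseteq E(N)$. Then $N^A\in\mathcal{C}'_2$ if and only if
  $N\in\mathcal{C}$. Hence $N^A$ is an excluded minor for
  $\mathcal{C}'_2$ if and only if $N$ is an excluded minor for
  $\mathcal{C}$.
\end{lemma}

\begin{proof}
  Put $\rho=N^A$. For $I\subseteq X_E$, let $I'$ be the set of nonloops
  $e$ of $N$ with $X_e\subseteq I$. By (\ref{eq:independent}), $I$ is
  independent in $M_\rho$ exactly when
  $$\sum_{e\in B}\bigl(|I\cap X_e|-|A\cap\{e\}|\bigr)\leq r_N(B)
  \quad\text{for all }B\subseteq E.$$
  The summand is $1$ for $e\in I'$ and at most $0$ otherwise, so this
  holds exactly when $I'$ is independent in $N$. The circuits of
  $M_\rho$ are therefore the sets $X_C$, where $C$ is a circuit of $N$
  other than a loop. Thus, apart from loops and coloops, $M_\rho$ is
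  $N$ with each element of $A$ replaced by a series pair. The first
  assertion follows from (M2), and the second then follows from Lemma
  \ref{lem:raise}(1).
\end{proof}

We next find the excluded minors for $\mathcal{N}$. As in \cite{BL},
let $L_2$ consist of a line and two nonparallel points on it. For
$n\geq2$, let $S_n$ be the $2$-polymatroid of rank $n$ on $n$ elements
in which each nonempty proper subset $X$ has rank $|X|+1$. All lines of
$L_2$ and $S_n$ are spanned.

\begin{prop}\label{prop:key}
  The excluded minors for $\mathcal{N}$ are $S_n$, for $n\geq2$, and
  $L_2^A$, where $A$ is a set of points of $L_2$.
\end{prop}

\begin{proof}
  By parts (1) and (2) of Lemma \ref{lem:raise}, $\sigma^A$ is an
  excluded minor for $\mathcal{N}$ if and only if $\sigma$ is. So, by
  part (3), it suffices to take a $2$-polymatroid $\sigma$ that has at
  least one line and has all of its lines spanned, and to show that it
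  is an excluded minor exactly when it is $L_2$ or some $S_n$.

  We claim that $\sigma$ is an excluded minor if and only if
  \begin{equation}\label{eq:one}
    \sigma(e\mid X)=1\quad\text{whenever $e$ is a line and }
    \emptyset\subsetneq X\subsetneq E-e.
  \end{equation}
  Indeed, the value $2$ would make $e$ a spanned line of the proper
  minor $\sigma_{/X}$, and the value $0$ would make it a spanned line
  of the proper minor $\sigma_{|X\cup e}$. Conversely, if $e$ is a
  spanned line of $(\sigma_{|Y\cup e})_{/X}$, where
  $X\subseteq Y\subseteq E-e$, then $\sigma(e\mid X)=2$ and
  $\sigma(e\mid Y)=0$, so (\ref{eq:one}) forces $X=\emptyset$ and
  $Y=E-e$. This proves the claim.

  Both $L_2$ and $S_n$ satisfy (\ref{eq:one}). Now assume that $\sigma$
  does. If every element is a line, then adding the elements one at a
  time, in any order, increases the rank by $2,1,\ldots,1,0$, so
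  $\sigma=S_{|E|}$.

  Otherwise, take any element $f$ with $\sigma(f)\leq1$ and any line
  $e$. Since $E-e$ spans $e$ and $f$ does not, the set $R=E-\{e,f\}$ is
  nonempty. Thus (\ref{eq:one}) applies to both $\{f\}$ and $R$, with
  these consequences:
  \begin{itemize}
  \item[(a)] $f$ is a point on $e$, since
    $2\leq\sigma(\{e,f\})=\sigma(f)+1\leq2$;
  \item[(b)] $R$ does not span $f$, since $R\cup f$ spans $e$ and $R$
    does not.
  \end{itemize}
  By (a), $f$ lies on every line, so by (b), $e$ is the only line. Now
  (a) and (b) say that $E-e$ is a set of points on $e$, none spanned by
  the rest. Hence $|E-e|=\sigma(E-e)=\sigma(E)=2$, and $\sigma=L_2$.
\end{proof}

\section{The excluded minors for $2$-polymatroids with binary natural
  matroids}\label{sec:binary}

The theorem below is \cite[Theorem 6.1]{BL}. Its last sentence refers
to the \emph{compression} $\rho_{\downarrow e}$ of $\rho$ by a line $e$
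\cite{OSW}, in which a set $X\subseteq E-e$ has rank $\rho(X)-1$ if it
spans $e$ in $\rho$, and rank $\rho(X)$ if it does not. We do not use
compression to find the excluded minors.

\begin{thm}\label{thm:binary}
  A $2$-polymatroid is an excluded minor for $\mathcal{P}_{U_{2,4}}$ if
  and only if it is
  \begin{itemize}
  \item $S_n$ for some $n\geq2$,
  \item one of the three raisings $L_2^A$, where $0\leq|A|\leq2$, or
  \item one of the five raisings $U_{2,4}^A$, where $0\leq|A|\leq4$.
  \end{itemize}
  Among these, the ones having a compression by a line that is not in
  $\mathcal{P}_{U_{2,4}}$ are exactly the $S_n$ with $n\geq3$.
\end{thm}

By symmetry, each raising above depends only on $|A|$. Taking
$A=\emptyset$ gives $L_2$ and $U_{2,4}$. The table matches the other
six with their names in \cite{BL}.

\begin{center}
  \begin{tabular}{|c|c|c|c|p{6.7cm}|}
    \hline
    name & raising of & $|A|$ & rank & description\\ \hline
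    $A_3$ & $L_2$ & 1 & 3 & two lines, and a point on just one\\
    $A_4$ & $L_2$ & 2 & 4 & three lines; the pairs have ranks $3$, $3$, $4$\\
    $B_3$ & $U_{2,4}$ & 1 & 3 & a copy of $U_{2,3}$, and a line missing
                                its points\\
    $B_4$ & $U_{2,4}$ & 2 & 4 & two lines of joint rank $4$, and two
                                points on neither; each line together
                                with both points has rank $3$\\
    $A_5$ & $U_{2,4}$ & 3 & 5 & three lines, and a point on none; any two
                                lines have rank $4$ and span the point\\
    $A_6$ & $U_{2,4}$ & 4 & 6 & four lines; pairs have rank $4$, triples
                                rank $5$\\ \hline
  \end{tabular}
\end{center}

The link with Section \ref{sec:raising} is a familiar property of
clones in binary matroids.

\begin{lemma}\label{lem:binary}
  If $\rho$ is a $2$-polymatroid and $M_\rho$ is binary, then
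  $\rho\in\mathcal{N}$.
\end{lemma}

\begin{proof}
  Suppose that $e$ is a spanned line, with $X_e=\{x,x'\}$. Then
  $X_{E-e}$ spans $x$, so some circuit $C$ contains $x$ but not $x'$.
  Since $x$ and $x'$ are clones, $(C-x)\cup x'$ is also a circuit. The
  symmetric difference of these circuits is the independent set $X_e$,
  contrary to (M1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
  Let $\mathcal{C}$ be the class of binary matroids, so
  $\mathcal{C}'_2\subseteq\mathcal{N}$ by Lemma \ref{lem:binary}. By
  Lemma \ref{lem:matroid}, the excluded minors for $\mathcal{C}'_2$
  that lie in $\mathcal{N}$ are the raisings of the excluded minors for
  $\mathcal{C}$.

  An excluded minor for $\mathcal{C}'_2$ that is not in $\mathcal{N}$
  has all of its proper minors in $\mathcal{N}$, so it is $L_2^A$ or
  $S_n$ by Proposition \ref{prop:key}. Conversely, $L_2^A$ and $S_n$
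  are not in $\mathcal{N}$, and so are not in $\mathcal{C}'_2$. The
  proper minors of $L_2^A$ are raisings of matroids with at most two
  elements, while
  $$(S_n)_{/e}=U_{n-2,n-1}\qquad\text{and}\qquad
  (S_n)_{\del e}=U_{1,n-1}^{E-e}.$$
  Each matroid here has rank or corank at most one, so all of these
  minors are in $\mathcal{C}'_2$ by Lemma \ref{lem:matroid}. Thus
  $L_2^A$ and $S_n$ are excluded minors for $\mathcal{C}'_2$.

  Since $U_{2,4}$ is the only excluded minor for $\mathcal{C}$, the
  list is as stated. For the last assertion, let $e$ be a line of an
  excluded minor $\rho$. If $e$ is not spanned, then
  $\rho_{\downarrow e}=\rho_{\del e}\in\mathcal{C}'_2$. If it is, then
  $\rho$ is $L_2^A$ or $S_n$, and compression lowers only the rank of
  $E-e$. This turns $L_2^A$ and $S_2$ into $U_{1,2}^A$ and $U_{1,1}$,
  which are in $\mathcal{C}'_2$. For $n\geq3$, it turns $S_n$ into
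  $S_{n-1}$, which is not.
\end{proof}

The first two paragraphs of this proof use only that $\mathcal{C}$ is
admissible and that its members are binary, so they prove more.

\begin{cor}\label{cor:general}
  If $\mathcal{C}$ is an admissible class of binary matroids, then the
  excluded minors for $\mathcal{C}'_2$ are the $S_n$ with $n\geq2$, the
  three raisings of $L_2$, and the raisings of the excluded minors for
  $\mathcal{C}$.
\end{cor}

For instance, the excluded minors for regular matroids are $U_{2,4}$,
$F_7$, and $F_7^*$, and those for graphic matroids are these three,
$M^*(K_5)$, and $M^*(K_{3,3})$ (both results are Tutte's; see
\cite{Oxley}). All are simple and cosimple, so the corollary covers
both classes.

\section{Series-parallel matroids and excluding $M(K_4)$}\label{sec:K4}

Applying Corollary \ref{cor:general} to series-parallel matroids gives
the second of Bonin and Long's theorems.

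\begin{thm}\label{thm:sp}
  The excluded minors for $\mathcal{SP}$ are the $2$-polymatroids in
  Theorem \ref{thm:binary} and the raisings of $M(K_4)$.
\end{thm}

The set of lines of $M(K_4)^A$ is $A$, so an isomorphism from
$M(K_4)^A$ to $M(K_4)^B$ is an automorphism of $M(K_4)$ that takes $A$
to $B$. The automorphisms of $M(K_4)$ are those induced by permuting
the vertices of $K_4$. Hence $M(K_4)$ has eleven raisings, one for each
simple graph on four vertices.

The class $\mathcal{P}_{M(K_4)}$ is not contained in $\mathcal{N}$, but
we will show that its excluded minors are in $\mathcal{N}$. Recall that
$M(K_4)$ is simple and self-dual and has rank three. It has four
triangles; they are flats, and their complements are the triangles of
the dual. Each element is in two triangles, and any two triangles share
exactly one element. It follows that $M(K_4)$ has no clones: given
distinct $x$ and $y$, some triangle $T$ contains $x$ but not $y$, and
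$(T-x)\cup y$ is not a triangle.

\begin{lemma}\label{lem:triangles}
  Let $x$ be a nonloop of a matroid $H$ with $H\del x\cong M(K_4)$. If
  two triangles $T$ and $T'$ of $H\del x$ each span $x$, then $x$ is
  parallel to their common element $y$, and no other triangle of
  $H\del x$ spans $x$.
\end{lemma}

\begin{proof}
  We have
  $r(\{x,y\})\leq r(T\cup x)+r(T'\cup x)-r(T\cup T'\cup x)=2+2-3=1$.
  The other two triangles do not span $y$, so they do not span $x$.
\end{proof}

\begin{lemma}\label{lem:flexible}
  Let $x$ and $x'$ be clones in a matroid $H$, and let
  $K=H/x\del x'\cong M(K_4)$. If neither $H/\{x,x'\}$ nor
  $H\del\{x,x'\}$ is $K$, then, for some $y\in E(K)$, both $H\del y$
  and $H/y$ have $M(K_4)$-minors.
\end{lemma}

\begin{proof}
  The matroid $H_1=H/x$ extends $K$ by $x'$, and $H_2=(H\del x')^*$
  extends $K^*$ by $x$. By hypothesis, neither added element is a loop.
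  For each triangle $T$ of $K$,
  \begin{itemize}
  \item[(i)] $T$ spans $x'$ in $H_1$, or
  \item[(ii)] $E(K)-T$ spans $x$ in $H_2$.
  \end{itemize}
  Indeed, if (ii) fails, then $T$ spans $x$ in $H$ by (M3), so it spans
  the clone $x'$ in $H$, and hence in $H_1$.

  By Lemma \ref{lem:triangles}, each alternative holds for at most two
  of the four triangles. So (i) holds for two of them, and $x'$ is
  parallel in $H_1$ to their common element $y$. The other two
  triangles satisfy (ii), and their complements both contain $y$, so
  $x$ is parallel to $y$ in $H_2$. Thus $H/x\del y=H_1\del y$ and
  $H\del x'/y=(H_2\del y)^*$ are both isomorphic to $K$.
\end{proof}

The second paragraph of the next proof adapts an argument about clones
from \cite[Lemma 7.1]{BL}.

\begin{lemma}\label{lem:blocks}
  Let the ground set of a matroid $M$ be partitioned into blocks, each
  a single element or a pair of clones. Assume that $M$ has an
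  $M(K_4)$-minor but that, for each block $P$, neither $M\del P$ nor
  $M/P$ has one. Then each two-element block is a circuit or a
  cocircuit.
\end{lemma}

\begin{proof}
  Let $K=M/C\del D\cong M(K_4)$. No block lies inside $C$ or inside
  $D$, and, since $K$ has no clones, no block has two elements in
  $E(K)$. Suppose that a block $\{x,x'\}$ has $x\in C$ and $x'\in D$.
  Lemma \ref{lem:flexible} applies to $H=M/(C-x)\del(D-x')$ and gives
  an element $y\in E(K)$; let $P$ be its block. Either
  $P-y\subseteq C$, and $H/y$ is a minor of $M/P$, or $P-y\subseteq D$,
  and $H\del y$ is a minor of $M\del P$. Both options contradict the
  hypothesis. Thus every block has exactly one element in $E(K)$.

  Let $\{x,x'\}$ be a two-element block with $x\in E(K)$. The lemma is
  self-dual, so we may assume that $x'\in D$. In $M/C$, the clone $x'$
  of $x$ is a nonloop, and it is spanned by $T-x$ for both triangles
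  $T$ of $K$ that contain $x$. By Lemma \ref{lem:triangles}, $x$ and
  $x'$ are parallel in $M/C$, so $M$ has a circuit $Z$ with
  $\{x,x'\}\subseteq Z\subseteq C\cup\{x,x'\}$. If $z\in Z\cap C$, then
  $z$ has a clone $z'\in E(K)-x$, and $(Z-z)\cup z'$ is a circuit of
  $M$. Then $\{x,x'\}$, and hence $x$, spans $z'$ in $M/C$, which is
  impossible since $K$ is simple. Therefore $Z=\{x,x'\}$.
\end{proof}

We can now prove the third of Bonin and Long's theorems.

\begin{thm}\label{thm:K4}
  A $2$-polymatroid is an excluded minor for $\mathcal{P}_{M(K_4)}$ if
  and only if it is one of the eleven raisings of $M(K_4)$.
\end{thm}

\begin{proof}
  By Lemma \ref{lem:matroid}, it suffices to show that each excluded
  minor $\rho$ is in $\mathcal{N}$. By Lemma \ref{lem:minors} and (M2),
  Lemma \ref{lem:blocks} applies to $M_\rho$, with the nonempty sets
  $X_e$ as blocks. If $e$ is a line, then $X_e$ is independent, so it
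  must be a cocircuit. Hence $\rho(E-e)=r(X_{E-e})<r(X_E)=\rho(E)$, and
  $e$ is not spanned.
\end{proof}

\end{document}
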